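\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{S^{n-1}}
\newcommand{\Ko}{\mathcal K_o^n}
\newcommand{\KG}{\mathcal K_G}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The logarithmic Minkowski problem for $p$-torsion]{The Logarithmic Minkowski Problem for Nonlinear Torsional Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Math Subject Classification}: 52A40, 52A20, 35J92}
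\thanks{{\it Keywords}: logarithmic Minkowski problem, $p$-torsional rigidity, Poincar\'e--Sobolev constant, subspace mass inequality, group symmetry}

\begin{abstract}
We solve the existence part of the even logarithmic Minkowski problem for the $p$-torsional rigidity, for every $1<p<\infty$. A nonzero finite even measure is the cone $p$-torsion measure of an origin-symmetric convex body in $\R^n$ if and only if each proper $k$-dimensional subspace carries less than the fraction $(k+p')/(n+p')$ of its mass, where $p'=p/(p-1)$. The characterization extends to all sub-homogeneous Poincar\'e--Sobolev constants and to every symmetry group without nonzero fixed points. Necessity follows from a sharp concentration inequality that requires only a barycentric normalization of the body.
\end{abstract}

\maketitle

\section{Introduction}

Differentiating a functional of convex bodies produces a measure on the unit sphere, and a Minkowski problem asks which measures arise in this way. For volume, differentiation along Minkowski sums gives the surface area measure. Differentiation along logarithmic combinations gives the cone-volume measure, whose characterization is the logarithmic Minkowski problem.

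B\"or\"oczky, Lutwak, Yang, and Zhang \cite{BLYZ} solved the latter problem for even data. The obstruction they found is concentration on subspaces: the cone-volume measure $\mu$ of an origin-symmetric body satisfies
\begin{equation}\label{scc}
\frac{\mu(\Sph\cap L)}{\mu(\Sph)}\le\frac{\dim L}{n}
\end{equation}
for each subspace $L$, and \eqref{scc}, together with a splitting condition in the case of equality, is also sufficient. Henk and Linke \cite{HL} and B\"or\"oczky and Henk \cite{BH} proved that \eqref{scc} persists for polytopes and for general bodies, respectively, whose centroid is the origin. Subspace mass inequalities also characterize the even dual curvature measures of index $0<q<n$; see \cite{BHP,BLYZZ,HLYZ,Zhao}. Shan \cite{Shan} extended both characterizations to bodies invariant under a group with no nonzero fixed points.

A parallel theory deals with functionals defined by boundary value problems. The analogue of the classical Minkowski problem was solved by Jerison \cite{Jerison} for the first Dirichlet eigenvalue and by Colesanti and Fimiani \cite{CF} for torsional rigidity. Their nonlinear counterparts involve the $p$-Laplacian $\Delta_pw=\dv(|\nabla w|^{p-2}\nabla w)$, where $1<p<\infty$. The \textit{$p$-torsional rigidity} of a convex body $K$ is $\tau_p(K)=\int_Kw_K\,dx$, where
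\[
-\Delta_pw_K=1\ \text{ in }\inte K,\qquad w_K=0\ \text{ on }\partial K .
\]
Its Brunn--Minkowski inequality is due to Colesanti, Cuoghi, and Salani \cite{CCS}, and its first variation was studied by Huang, Song, and Xu \cite{HSX}. When the origin is an interior point of $K$, the logarithmic differential of $\tau_p$ is the \textit{cone $p$-torsion measure}
\[
\tau_p(K,\eta)=\int_{\nu_K^{-1}(\eta)}\ip{x}{\nu_K(x)}\,|\nabla w_K(x)|^p\,d\Hn(x),
\]
where $\eta\subset\Sph$ is a Borel set and $\nu_K$ is the Gauss map. The logarithmic Minkowski problem for $\tau_p$ reads as follows:

\smallskip
\textit{Which finite Borel measures $\mu$ on $\Sph$ are of the form $\mu=\tau_p(K,\cdot)$ for a convex body $K$?}
\smallskip

For $p=2$, this measure appears in the work of Crasta and Fragal\`a \cite{CrF} on worn stones. Sufficient conditions were given by Hu \cite{Hu} and by Langharst and Ulivelli \cite{LU}; the latter treated even measures that satisfy \eqref{scc} strictly. Recently, Liu, Lu, and Sun \cite{LLS} solved the even problem for $p=2$. They showed that the exact threshold is $(\dim L+2)/(n+2)$ and that the symmetric solution is unique, and they also settled the problem for the first eigenvalue of the Laplacian. Their work is built on the logarithmic Brunn--Minkowski inequality \cite{OpenAI}, which they transfer from volume to these functionals through the heat kernel. That transfer depends on the linearity of the equation.

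Here we give a necessary and sufficient condition for every $p$. Throughout, $n\ge2$, $p'=p/(p-1)$, and a subspace $L\subset\R^n$ is called proper if $0<\dim L<n$.

\begin{theorem}\label{thm:torsion}
Let $1<p<\infty$, and let $\mu$ be a nonzero finite even Borel measure on $\Sph$. There is an origin-symmetric convex body $K$ with $\mu=\tau_p(K,\cdot)$ if and only if
\[
\frac{\mu(\Sph\cap L)}{\mu(\Sph)}<\frac{\dim L+p'}{n+p'}
\]
for every proper subspace $L$.
\end{theorem}

We prove this for a larger family of functionals and for more general symmetries. For $1\le r\le p$, the \textit{Poincar\'e--Sobolev constant} of $K$ is
\begin{equation}\label{lambda}
\lambda_{p,r}(K)=\min\left\{\int_K|\nabla v|^p\,dx:\ v\in W_0^{1,p}(\inte K),\ \int_K|v|^r\,dx=1\right\}.
\end{equation}
Thus $\lambda_{p,1}=\tau_p^{1-p}$, while $\lambda_{p,p}$ is the first Dirichlet eigenvalue of the $p$-Laplacian. Let $u_K$ be the nonnegative minimizer in \eqref{lambda}. The associated cone measure is
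\begin{equation}\label{Lambda}
\Lambda_{p,r}(K,\eta)=(p-1)\int_{\nu_K^{-1}(\eta)}\ip{x}{\nu_K(x)}\,|\nabla u_K(x)|^p\,d\Hn(x).
\end{equation}
For a subgroup $G\subset O(n)$, a set, function, or measure is called $G$-invariant if every element of $G$ preserves it.

\smallskip
\noindent\textbf{$G$-invariant $(p,r)$-subspace mass inequality.}
A nonzero finite Borel measure $\mu$ on $\Sph$ satisfies this inequality if
\begin{equation}\label{mass}
\frac{\mu(\Sph\cap L)}{\mu(\Sph)}<\frac{pr+(p-r)\dim L}{pr+(p-r)n}
\end{equation}
holds for each proper $G$-invariant subspace $L$.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $1\le r\le p$. Suppose that the subgroup $G\subset O(n)$ fixes no nonzero vector, and let $\mu$ be a nonzero finite $G$-invariant Borel measure on $\Sph$. There is a $G$-invariant convex body $K$ with
\[
\mu=\Lambda_{p,r}(K,\cdot)
\]
if and only if $\mu$ satisfies the $G$-invariant $(p,r)$-subspace mass inequality.
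\end{theorem}

Theorem~\ref{thm:torsion} is the case $r=1$, $G=\{\pm I\}$. The cases $p=2$, $r\in\{1,2\}$, $G=\{\pm I\}$ are the existence results of \cite{LLS} mentioned above. We do not address uniqueness.

Sufficiency is proved by the variational method of \cite{BLYZ,BLYZZ}, in the group-invariant form given in \cite{Shan}. The main point is necessity, and here symmetry can be dispensed with. The next theorem is the counterpart of the theorem of B\"or\"oczky and Henk.

\begin{theorem}\label{thm:centered}
Let $1<p<\infty$ and $1\le r\le p$. If a convex body $K$ satisfies
\[
\int_K x\,u_K(x)^r\,dx=0,
\]
then $\mu=\Lambda_{p,r}(K,\cdot)$ satisfies \eqref{mass} for every proper subspace $L$. The right-hand side of \eqref{mass} cannot be decreased.
\end{theorem}

Every convex body has exactly one translate satisfying this hypothesis. The proof does not use the logarithmic Brunn--Minkowski inequality. We add to $K$ a small multiple of its section $K\cap L^\perp$, which leaves the support function unchanged on $L$. The new body is a union of translates of $K$. By the comparison principle, each superlevel set of the solution therefore grows by at least the same multiple of the section. The classical Brunn--Minkowski inequality, applied in the fibers parallel to $L^\perp$, measures this growth and gives a lower bound for the mass outside $L$.

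Theorem~\ref{thm:main} tests only invariant subspaces, whereas Theorem~\ref{thm:centered} concerns all subspaces. Comparing the two gives a statement about measures alone. Its analogue for \eqref{scc} is \cite[Theorem~1.3]{Shan}, and we deduce it in the same way.

\begin{theorem}\label{thm:equiv}
Let $\alpha>1$, and let $G$ and $\mu$ be as in Theorem~\ref{thm:main}. The inequality
\[
\frac{\mu(\Sph\cap L)}{\mu(\Sph)}<\frac{\dim L+\alpha}{n+\alpha}
\]
holds for all proper subspaces $L$ if and only if it holds for all proper $G$-invariant subspaces $L$.
\end{theorem}

\section{Preliminaries}

Our reference for convex geometry is \cite{Schneider}. A convex body is a compact convex set with nonempty interior, and $\Ko$ is the class of convex bodies in $\R^n$ having the origin as an interior point. We write $h_K(v)=\max_{x\in K}\ip{x}{v}$ for the support function, $V_m$ for $m$-dimensional volume, and $P_L$ for the orthogonal projection onto $L$. A point of $\partial K$ is regular if it has a unique outer unit normal, and $\Hn$-almost every boundary point is regular. The Wulff shape of a positive continuous function $h$ on $\Sph$ is
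\[
[h]=\{x\in\R^n:\ip{x}{v}\le h(v)\text{ for all }v\in\Sph\}.
\]
It belongs to $\Ko$, and $h_{[h]}\le h$.

From now on, $1<p<\infty$ and $1\le r\le p$ are fixed. We abbreviate $\lambda=\lambda_{p,r}$ and $\Lambda=\Lambda_{p,r}$, and put
\begin{equation}\label{parameters}
\theta=\frac{p-r}{r},\qquad \gamma=p+n\theta,\qquad \sigma_k=\frac{p+k\theta}{\gamma}\quad(1\le k\le n).
\end{equation}
The right-hand side of \eqref{mass} is then $\sigma_{\dim L}$.

The functional $\lambda$ is invariant under isometries and nonincreasing under inclusion, and
\begin{equation}\label{homogeneity}
\lambda(sK)=s^{-\gamma}\lambda(K)\qquad(s>0).
\end{equation}
The last two properties make it continuous on $\Ko$ in the Hausdorff metric. Problem \eqref{lambda} has a unique nonnegative minimizer $u_K$. This function is bounded, is positive in $\inte K$, and is a weak solution of
\begin{equation}\label{pde}
-\Delta_pu_K=\lambda(K)\,u_K^{r-1}\quad\text{in }\inte K;
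\end{equation}
see \cite{BK,BPZ,DS,IO}. We extend it by zero to $\R^n$.

The following variational formula is of a familiar type; compare \cite{CF,HSX,Jerison}. Since we need it for all $p$ and $r$ and without any smoothness of $K$, a proof is given in the Appendix.

\begin{proposition}\label{prop:variation}
Let $K\in\Ko$. Then $u_K$ is Lipschitz on $\R^n$, and $\nabla u_K$ has a nontangential limit from inside $K$ at $\Hn$-almost every point of $\partial K$. If these limits are used in \eqref{Lambda}, then
\begin{equation}\label{variation}
\left.\frac{d}{dt}\lambda\bigl([h_Ke^{tf}]\bigr)\right|_{t=0}=-\int_{\Sph}f\,d\Lambda(K,\cdot)
\end{equation}
for every $f\in C(\Sph)$. Moreover, $\Lambda(K,\cdot)$ is not concentrated on a proper subspace.
\end{proposition}

From \eqref{homogeneity} and \eqref{variation} we get
\begin{equation}\label{total}
\Lambda(K,\Sph)=\gamma\lambda(K),\qquad \Lambda(sK,\cdot)=s^{-\gamma}\Lambda(K,\cdot).
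\end{equation}

When $r<p$, it is convenient to use the normalization
\begin{equation}\label{w}
w_K=\lambda(K)^{-1/(p-r)}u_K,\qquad T(K)=\int_Kw_K^r\,dx=\lambda(K)^{-1/\theta}.
\end{equation}
For $r=1$, this is the function $w_K$ of the Introduction, and $T=\tau_p$. The next comparison principle is known (see \cite{BPZ}); we include its short proof.

\begin{lemma}\label{lem:comparison}
Let $r<p$. If $K\subset K'$ are convex bodies, then $w_K\le w_{K'}$.
\end{lemma}

\begin{proof}
For $v\ge0$, let $J(v)=\int_{\R^n}\bigl(\frac1p|\nabla v|^p-\frac1rv^r\bigr)dx$. Write $v=cu$ with $\|u\|_r=1$, and minimize first over $u$ and then over $c\ge 0$. This shows that $w_K$ is the only minimizer of $J$ among the nonnegative functions in $W_0^{1,p}(\inte K)$. The same holds for $w_{K'}$ and $K'$. The functions $v_1=\min\{w_K,w_{K'}\}$ and $v_2=\max\{w_K,w_{K'}\}$ are admissible for $K$ and $K'$, respectively, and
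\[
J(v_1)+J(v_2)=J(w_K)+J(w_{K'}).
\]
Hence both are minimizers, and $v_1=w_K$.
\end{proof}

We denote the barycenter of the probability measure $u_K^r\,dx$ by
\[
b_K=\int_Kx\,u_K(x)^r\,dx\in\inte K .
\]

Let $G\subset O(n)$ be a subgroup fixing no nonzero vector, and let $\KG$ be the class of $G$-invariant convex bodies. If $K\in\KG$, then $u_K$ is $G$-invariant by uniqueness. Consequently $b_K$ is fixed by $G$, so that
\begin{equation}\label{bzero}
b_K=0\quad\text{and}\quad K\in\Ko\qquad\text{for all }K\in\KG .
\end{equation}
The measure $\Lambda(K,\cdot)$ is then $G$-invariant as well. By continuity, $G$ and its closure have the same invariant convex bodies, subspaces, and finite Borel measures. We may therefore always assume that $G$ is compact.

\section{Measure concentration on subspaces}

This section contains the necessity part of our results. Applying the Brunn--Minkowski inequality to the fibers over $L$ is an established way to prove subspace concentration; see \cite{BH,BHP,HL}. We apply it to the fibers of the superlevel sets of $w_K$.

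Fix $K\in\Ko$ and a proper subspace $L$, and set
\[
m=n-\dim L,\qquad M=K\cap L^\perp,\qquad \varrho(y)=V_m\bigl(K\cap(y+L^\perp)\bigr)^{1/m}\quad(y\in L).
\]
By the Brunn--Minkowski inequality, $\varrho$ is concave on $P_LK$. It is positive in the relative interior of $P_LK$, so $1/\varrho$ is convex there.

\begin{lemma}\label{lem:growth}
If $r<p$, then
\[
\liminf_{\varepsilon\to0^+}\frac{T(K+\varepsilon M)-T(K)}{\varepsilon}>m\,\frac{\varrho(0)}{\varrho(P_Lb_K)}\,T(K).
\]
\end{lemma}

\begin{proof}
For each $z\in M$, the body $K+\varepsilon M$ contains $K+\varepsilon z$. By Lemma~\ref{lem:comparison},
\[
w_{K+\varepsilon M}(x+\varepsilon z)\ge w_{K+\varepsilon z}(x+\varepsilon z)=w_K(x)\qquad(x\in\R^n).
\]
In terms of the open sets $A_t=\{w_K^r>t\}$, where $t>0$, this says that
\begin{equation}\label{levels}
\{w_{K+\varepsilon M}^r>t\}\supset A_t+\varepsilon M .
\end{equation}
For $y\in L$, put
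\[
A_{t,y}=A_t\cap(y+L^\perp),\qquad s(t,y)=V_m(A_{t,y})^{1/m},
\]
and let $D\subset(0,\infty)\times L$ be the set on which $s>0$. Both $s$ and $D$ are bounded. The layer-cake formula and Fubini's theorem give
\[
T(K)=\int_Ds(t,y)^m\,dt\,dy .
\]

Since $M\subset L^\perp$, the fiber of $A_t+\varepsilon M$ over $y$ is $A_{t,y}+\varepsilon M$. For $(t,y)\in D$, the Brunn--Minkowski inequality in dimension $m$, which does not require $A_{t,y}$ to be convex, yields
\[
V_m(A_{t,y}+\varepsilon M)\ge\bigl(s(t,y)+\varepsilon\varrho(0)\bigr)^m\ge s(t,y)^m+m\varepsilon\varrho(0)\,s(t,y)^{m-1}.
\]
Integrating over $D$ and using \eqref{levels}, we find
\begin{equation}\label{growth}
T(K+\varepsilon M)\ge T(K)+m\varepsilon\varrho(0)\int_Ds(t,y)^{m-1}\,dt\,dy .
\end{equation}

The function $w_K$ is continuous and vanishes on $\partial K$. Hence the closure of $A_t$ is a compact subset of $\inte K$, and so $s(t,y)<\varrho(y)$ on $D$. As $D$ has positive measure,
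\[
\int_Ds(t,y)^{m-1}\,dt\,dy>\int_D\frac{s(t,y)^m}{\varrho(y)}\,dt\,dy=\int_K\frac{w_K(x)^r}{\varrho(P_Lx)}\,dx\ge\frac{T(K)}{\varrho(P_Lb_K)} .
\]
The last step is Jensen's inequality for the probability measure $w_K^r\,dx/T(K)=u_K^r\,dx$. Together with \eqref{growth}, this proves the lemma.
\end{proof}

We now obtain a concentration inequality that is valid for every position of the origin inside the body.

\begin{theorem}\label{thm:concentration}
Let $K\in\Ko$, let $L$ be a proper subspace, and let $m=n-\dim L$. Then
\begin{equation}\label{concentration}
\frac{\Lambda(K,\Sph\cap L)}{\Lambda(K,\Sph)}<1-\frac{m\theta}{\gamma}\left(\frac{V_m(K\cap L^\perp)}{V_m(K\cap(b_K+L^\perp))}\right)^{1/m}.
\end{equation}
In particular, if $b_K\in L^\perp$, then the left-hand side is less than $\sigma_{\dim L}$.
\end{theorem}

\begin{proof}
If $r=p$, then $\theta=0$, and \eqref{concentration} is the last assertion of Proposition~\ref{prop:variation}.

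Let $r<p$, and put $f=h_M/h_K$. Since $0\in M\subset K\cap L^\perp$, the continuous function $f$ takes values in $[0,1]$ and vanishes on $\Sph\cap L$. Therefore
\begin{equation}\label{outside}
\Lambda(K,\Sph\setminus L)\ge\int_{\Sph}f\,d\Lambda(K,\cdot).
\end{equation}
For $\varepsilon>0$ we have $h_K+\varepsilon h_M\le h_Ke^{\varepsilon f}$, and thus $K+\varepsilon M\subset[h_Ke^{\varepsilon f}]$. The functional $T=\lambda^{-1/\theta}$ is nondecreasing under inclusion. Hence \eqref{variation} and Lemma~\ref{lem:growth} give
\[
\frac{T(K)}{\theta\lambda(K)}\int_{\Sph}f\,d\Lambda(K,\cdot)
=\left.\frac{d}{d\varepsilon}T\bigl([h_Ke^{\varepsilon f}]\bigr)\right|_{\varepsilon=0}
>m\,\frac{\varrho(0)}{\varrho(P_Lb_K)}\,T(K).
\]
Combining this with \eqref{outside} and dividing by $\Lambda(K,\Sph)=\gamma\lambda(K)$, we arrive at \eqref{concentration}. The final statement follows from $1-m\theta/\gamma=\sigma_{n-m}$.
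\end{proof}

\begin{remark}
For $r<p$, some restriction on the position of the origin is needed for the bound $\sigma_{\dim L}$. Translate a simplex so that the origin approaches one of its vertices from the inside. The integral of $|\nabla u_K|^p$ over each facet does not change, and neither does the total mass $\gamma\lambda(K)$. The factor $\ip{x}{\nu_K(x)}$ tends to zero on the $n$ facets through that vertex. In the limit, all the mass sits at the normal of the remaining facet.
\end{remark}

\section{Entropy of $G$-invariant ellipsoids}

In this section and the next, $G\subset O(n)$ is a compact group fixing no nonzero vector, and $\mu$ is a Borel probability measure on $\Sph$ that satisfies the $G$-invariant $(p,r)$-subspace mass inequality. The entropy of a positive continuous function $h$ on $\Sph$ is
\[
E_\mu(h)=-\int_{\Sph}\log h\,d\mu .
\]

The first lemma is taken from \cite[Lemma~4.1]{Shan}. It explains why only invariant subspaces need to be tested.

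\begin{lemma}\label{lem:john}
The John ellipsoid $Q$ of a body $K\in\KG$ is $G$-invariant and centered at the origin, and $Q\subset K\subset nQ$. Let $a_1\le\dots\le a_n$ be its semi-axes, with corresponding orthonormal directions $e_1,\dots,e_n$. Then $L_k=\operatorname{span}\{e_1,\dots,e_k\}$ is $G$-invariant whenever $a_k<a_{k+1}$.
\end{lemma}

\begin{proof}
The John ellipsoid is unique, so it is $G$-invariant and its center is fixed by $G$. The inclusions are John's theorem. The positive definite operator defining $Q$ commutes with $G$. If $a_k<a_{k+1}$, then $L_k$ is a sum of eigenspaces of this operator.
\end{proof}

Next we show that the mass inequality holds uniformly in small neighborhoods of the invariant subspaces.

\begin{lemma}\label{lem:uniform}
There is $\delta\in(0,1)$ such that
\[
\mu\{v\in\Sph:|P_{L^\perp}v|<\delta\}\le\sigma_{\dim L}-\delta
\]
for every proper $G$-invariant subspace $L$.
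\end{lemma}

\begin{proof}
Suppose that, for each $j\ge2$, the inequality with $\delta=1/j$ fails for some proper invariant subspace $E_j$. After passing to a subsequence, the $E_j$ have a common dimension $k$, and $P_{E_j}\to P_E$ for a $k$-dimensional subspace $E$. The projections $P_{E_j}$ commute with $G$, so $E$ is $G$-invariant.

Fix $s>0$. For large $j$, the set $\{|P_{E_j^\perp}v|<1/j\}$ is contained in $\{|P_{E^\perp}v|<s\}$. The latter set therefore has measure at least $\sigma_k$. Letting $s\to0$ gives $\mu(\Sph\cap E)\ge\sigma_k$, contrary to the hypothesis.
\end{proof}

The following is a version of the entropy estimates in \cite{BLYZZ} and \cite[Section~4]{Shan}, with the weights \eqref{parameters}.

\begin{lemma}\label{lem:entropy}
With the notation of Lemmas~\ref{lem:john} and~\ref{lem:uniform}, every $K\in\KG$ satisfies
\[
E_\mu(h_K)\le-\frac1\gamma\Bigl(p\log a_1+\theta\sum_{k=1}^n\log a_k\Bigr)-\delta\log\frac{a_n}{a_1}-\log\delta .
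\]
\end{lemma}

\begin{proof}
Put $L_0=\{0\}$ and $N_k=\{v\in\Sph:|P_{L_k^\perp}v|<\delta\}$, so that
\[
\varnothing=N_0\subset N_1\subset\dots\subset N_n=\Sph .
\]
If $v\in N_j\setminus N_{j-1}$, then
\[
h_K(v)\ge h_Q(v)=\Bigl(\sum_{i=1}^na_i^2\ip{v}{e_i}^2\Bigr)^{1/2}\ge a_j|P_{L_{j-1}^\perp}v|\ge\delta a_j .
\]
Consequently, on all of $\Sph$,
\[
\log h_K\ge\log\delta+\log a_n-\sum_{k=1}^{n-1}\mathbf 1_{N_k}\log\frac{a_{k+1}}{a_k}.
\]
Only the indices with $a_k<a_{k+1}$ contribute to the sum. For these, $L_k$ is $G$-invariant, and hence $\mu(N_k)\le\sigma_k-\delta$. Integration gives
\[
-E_\mu(h_K)\ge\log\delta+\delta\log\frac{a_n}{a_1}+\log a_n-\sum_{k=1}^{n-1}\sigma_k\log\frac{a_{k+1}}{a_k}.
\]
Since $\sigma_n=1$, the last two terms add up to
\[
\sigma_1\log a_1+\sum_{k=2}^n(\sigma_k-\sigma_{k-1})\log a_k .
\]
It remains to insert $\sigma_1=(p+\theta)/\gamma$ and $\sigma_k-\sigma_{k-1}=\theta/\gamma$.
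\end{proof}

\section{Estimates for Poincar\'e--Sobolev constants}

The entropy estimate is matched by an elementary lower bound for $\lambda$.

\begin{lemma}\label{lem:lower}
There is $c=c(n,p,r)>0$ such that, for every $K\in\KG$ whose John ellipsoid has semi-axes $a_1\le\dots\le a_n$,
\[
\lambda(K)\ge c\,a_1^{-p}(a_1\cdots a_n)^{-\theta}.
\]
\end{lemma}

\begin{proof}
Since $K\subset nQ$, the body $K$ lies in a slab of width $2na_1$, and $V_n(K)\le(2n)^na_1\cdots a_n$. H\"older's inequality and the one-dimensional Poincar\'e inequality across the slab give
\[
1=\|u_K\|_r^p\le V_n(K)^\theta\int_Ku_K^p\,dx\le V_n(K)^\theta(2na_1)^p\lambda(K).\qedhere
\]
\end{proof}

For a positive continuous function $h$ on $\Sph$, define
\[
\Phi_\mu(h)=E_\mu(h)-\frac1\gamma\log\lambda([h]).
\]
Adding the bounds of Lemmas~\ref{lem:entropy} and~\ref{lem:lower}, we obtain a constant $C$, independent of $K$, such that
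\begin{equation}\label{coercive}
\Phi_\mu(h_K)\le C-\delta\log\frac{a_n}{a_1}\qquad\text{for all }K\in\KG .
\end{equation}

\section{Existence for the logarithmic Minkowski problem}

We first solve the problem up to a constant factor.

\begin{proposition}\label{prop:existence}
Let $G\subset O(n)$ be a compact group fixing no nonzero vector. Let $\mu$ be a $G$-invariant Borel probability measure on $\Sph$ that satisfies the $G$-invariant $(p,r)$-subspace mass inequality. Then there is $K\in\KG$ with
\[
\Lambda(K,\cdot)=\gamma\lambda(K)\,\mu .
\]
\end{proposition}

\begin{proof}
We maximize $\Phi_\mu$ over the positive continuous $G$-invariant functions $h$. For such a function, $[h]\in\KG$ and $\Phi_\mu(h)\le\Phi_\mu(h_{[h]})$. By \eqref{homogeneity}, $\Phi_\mu(sh)=\Phi_\mu(h)$ for $s>0$. We can therefore choose a maximizing sequence $h_{K_j}$ in which each $K_j$ belongs to $\KG$ and has a John ellipsoid with largest semi-axis $1$.

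By \eqref{coercive}, the supremum is finite and the smallest semi-axes are bounded away from zero. Thus all the $K_j$ lie between two fixed balls centered at the origin. By Blaschke's selection theorem, a subsequence converges to some $K\in\KG$. Since $\lambda$ is continuous on $\Ko$, the function $h_K$ is a maximizer.

Let $f\in C(\Sph)$ be $G$-invariant. Then $t\mapsto\Phi_\mu(h_Ke^{tf})$ has a maximum at $t=0$, and \eqref{variation} gives
\begin{equation}\label{EL}
\int_{\Sph}f\,d\mu=\frac1{\gamma\lambda(K)}\int_{\Sph}f\,d\Lambda(K,\cdot).
\end{equation}
Both measures are $G$-invariant. Hence neither side of \eqref{EL} changes when an arbitrary $f\in C(\Sph)$ is replaced by its average with respect to the Haar probability measure of $G$. So \eqref{EL} holds for all continuous $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\mu=\Lambda(K,\cdot)$ with $K\in\KG$, then $b_K=0$ by \eqref{bzero}, and Theorem~\ref{thm:concentration} gives \eqref{mass}.

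Conversely, suppose that $\mu$ satisfies the $G$-invariant $(p,r)$-subspace mass inequality. Apply Proposition~\ref{prop:existence} to the closure of $G$ and to $\mu/\mu(\Sph)$. This yields $K\in\KG$ for which $\Lambda(K,\cdot)$ is a positive multiple of $\mu$. By \eqref{total}, a suitable dilate of $K$ solves the problem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Take $r=1$. By \eqref{w},
\[
\tau_p(K,\cdot)=\frac{\lambda_{p,1}(K)^{-p'}}{p-1}\,\Lambda_{p,1}(K,\cdot).
\]
The two measures are homogeneous in $K$ of the nonzero degrees $n+p'$ and $-\gamma$, respectively. They therefore have the same range on origin-symmetric bodies. Since $\sigma_k=(k+p')/(n+p')$ for $r=1$, the result is Theorem~\ref{thm:main} with $G=\{\pm I\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centered}]
The hypothesis says that $b_K=0$. In particular $K\in\Ko$, and \eqref{mass} follows from Theorem~\ref{thm:concentration}.

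For sharpness, fix a proper subspace $L$ of dimension $k$ and a number $0<s<\sigma_k$. Let
\[
\mu=s\mu_L+(1-s)\mu_0,
\]
where $\mu_L$ and $\mu_0$ are the uniform probability measures on $\Sph\cap L$ and $\Sph$. A proper subspace $E$ has $\mu$-mass $s$ if $E\supset L$, and mass zero otherwise. In the first case, $s<\sigma_k\le\sigma_{\dim E}$. By Theorem~\ref{thm:main}, $\mu=\Lambda(K,\cdot)$ for an origin-symmetric body $K$, and this body has $b_K=0$.
\end{proof}

\section{A consequence for $G$-invariant measures}

A group may have few proper invariant subspaces, and an irreducible group has none. In the irreducible case, Theorem~\ref{thm:main} imposes no condition on an invariant measure. Nevertheless, the solution it provides carries information about all subspaces.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Only one implication needs proof. Assume that the inequality holds for all proper $G$-invariant subspaces. Choose $r=1$ and $p=\alpha/(\alpha-1)$, so that $p'=\alpha$ and $\sigma_k=(k+\alpha)/(n+\alpha)$. By Theorem~\ref{thm:main}, $\mu=\Lambda(K,\cdot)$ for some $K\in\KG$. Since $b_K=0$, Theorem~\ref{thm:centered} gives the inequality for every proper subspace.
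\end{proof}

\noindent\textbf{Question.}
Is the solution in Theorem~\ref{thm:main} unique in $\KG$? For $p=2$, $r\in\{1,2\}$, and $G=\{\pm I\}$, this is proved in \cite{LLS}.

\section{Appendix}

We prove Proposition~\ref{prop:variation}. Fix $K\in\Ko$, and write $\Omega=\inte K$, $u=u_K$, and $\lambda_0=\lambda(K)$. Formula \eqref{lambda} also defines $\lambda$ on bounded open sets, where it is again nonincreasing under inclusion.

We use the interior estimate of DiBenedetto \cite{DiB} and Tolksdorf \cite{Tol} in the following form. If $v$ is a weak solution of $-\Delta_pv=g$ in the unit ball and $|v|,|g|\le A$, then the $C^{1,\beta}$ norm of $v$ on the concentric ball of radius $1/2$ is at most $C$, where $\beta>0$ and $C$ depend only on $n$, $p$, and $A$.

\begin{lemma}\label{lem:lipschitz}
The function $u$ is Lipschitz on $\R^n$.
\end{lemma}

\begin{proof}
By \eqref{pde}, $0\le-\Delta_pu\le A$ in $\Omega$ for some $A>0$. Let $R$ be the diameter of $K$, and put
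\[
\psi(s)=\int_0^s\bigl(A(2R-t)\bigr)^{1/(p-1)}dt\qquad(0\le s\le R).
\]
For $e\in\Sph$, the function $x\mapsto\psi(h_K(e)-\ip{x}{e})$ is nonnegative on $K$, and its $p$-Laplacian equals $-A$. By the weak comparison principle, it dominates $u$. Minimizing over $e$ gives $u(x)\le C\dist(x,\partial K)$ in $\Omega$.

Now let $x\in\Omega$ and $s=\dist(x,\partial K)$. The interior estimate, applied to $y\mapsto u(x+sy)/s$, bounds $|\nabla u(x)|$ independently of $x$. The two bounds prove the lemma.
\end{proof}

It follows that the stress tensor
\[
\mathcal S=p|\nabla u|^{p-2}\nabla u\otimes\nabla u+\Bigl(\frac pr\lambda_0u^r-|\nabla u|^p\Bigr)I
\]
is bounded in $\Omega$. Its first term is understood to be zero where $\nabla u=0$. We write $A:B=\operatorname{tr}(A^{\mathsf T}B)$.

\begin{lemma}\label{lem:deformation}
Let $X\in C_c^\infty(\R^n,\R^n)$ and $\Psi_t(x)=x+tX(x)$. Then
\[
\left.\frac d{dt}\lambda(\Psi_t\Omega)\right|_{t=0}=-\int_\Omega\mathcal S:DX\,dx .
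\]
\end{lemma}

\begin{proof}
For small $|t|$, the map $\Psi_t$ is a diffeomorphism of $\R^n$. By a change of variables, $\lambda(\Psi_t\Omega)$ is the minimum of
\[
R_t(v)=\frac{\int_\Omega|(D\Psi_t)^{-\mathsf T}\nabla v|^p\det D\Psi_t\,dx}{\bigl(\int_\Omega v^r\det D\Psi_t\,dx\bigr)^{p/r}}
\]
over the nonnegative $v\in W_0^{1,p}(\Omega)$ with $\|v\|_r=1$. Uniformly in such $v$,
\[
R_t(v)=R_0(v)+tB(v)+O(t^2)R_0(v),
\]
where
\begin{align*}
B(v)={}&\int_\Omega\bigl(|\nabla v|^p\dv X-p|\nabla v|^{p-2}\ip{DX\,\nabla v}{\nabla v}\bigr)dx\\
&-\frac prR_0(v)\int_\Omega v^r\dv X\,dx .
\end{align*}
The functional $B$ is continuous in the norm of $W_0^{1,p}(\Omega)$, and $|B(v)|\le CR_0(v)$.

Let $v_t$ minimize $R_t$. Then $R_0(v_t)\to\lambda_0$ as $t\to0$. By the Rellich theorem and the uniqueness of $u$, the functions $v_t$ converge weakly to $u$. The $L^p$ norms of their gradients converge as well, so the convergence is strong. Finally,
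\[
\lambda_0+tB(v_t)+O(t^2)\le R_t(v_t)\le R_t(u)=\lambda_0+tB(u)+O(t^2).
\]
Hence the derivative exists and equals $B(u)=-\int_\Omega\mathcal S:DX\,dx$.
\end{proof}

\begin{lemma}\label{lem:trace}
The gradient $\nabla u$ has a nontangential limit at $\Hn$-almost every point of $\partial K$, and
\begin{equation}\label{trace}
\int_\Omega\mathcal S:DX\,dx=(p-1)\int_{\partial K}|\nabla u|^p\ip{X}{\nu_K}\,d\Hn
\end{equation}
for all $X\in C_c^\infty(\R^n,\R^n)$.
\end{lemma}

\begin{proof}
If $X$ has compact support in $\Omega$, then $\Psi_t\Omega=\Omega$ for small $|t|$. By Lemma~\ref{lem:deformation}, the left-hand side of \eqref{trace} vanishes. Since $\mathcal S$ is bounded, it vanishes for all fields in $W_0^{1,1}(\Omega,\R^n)$.

For a general $X$, apply this to $\chi_sX$, where $\chi_s(x)=\min\{1,(1-\|x\|_K)/s\}$ and $\|\cdot\|_K$ is the gauge function of $K$. Letting $s\to0$, we get
\[
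\left|\int_\Omega\mathcal S:DX\,dx\right|\le\limsup_{s\to0}\frac Cs\int_{K\setminus(1-s)K}|X|\,dx\le C'\int_{\partial K}|X|\,d\Hn .
\]
Thus there is $N\in L^\infty(\partial K,\R^n)$ such that
\begin{equation}\label{N}
\int_\Omega\mathcal S:DX\,dx=\int_{\partial K}\ip{N}{X}\,d\Hn\qquad\text{for all }X\in C_c^\infty(\R^n,\R^n).
\end{equation}

We identify $N$ by blowing up. Almost every $x_0\in\partial K$ is both a regular point and a Lebesgue point of $N$. Fix such a point, and put $\nu=\nu_K(x_0)$ and $H=\{y:\ip{y}{\nu}<0\}$. As $s$ decreases to $0$, the convex sets $(\Omega-x_0)/s$ increase to $H$, and the surface measures of their boundaries converge locally weakly to that of $\partial H$.

The functions $u_s(y)=u(x_0+sy)/s$ are uniformly Lipschitz and vanish outside $H$. They satisfy $|\Delta_pu_s|\le As$ in $(\Omega-x_0)/s$. By the interior estimate, every sequence $s\to0$ has a subsequence along which $u_s$ converges, locally uniformly in $\R^n$ and in $C^1_{\rm loc}(H)$, to a Lipschitz function $U\ge0$. This function is $p$-harmonic in $H$ and vanishes on $\partial H$.

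The odd reflection $\widetilde U$ of $U|_H$ across $\partial H$ is Lipschitz and $p$-harmonic in $\R^n$. Applying the interior estimate to $\widetilde U(R\,\cdot)/R$, we obtain
\[
|\nabla\widetilde U(y)-\nabla\widetilde U(0)|\le C(|y|/R)^\beta\qquad(R>2|y|).
\]
Letting $R\to\infty$ shows that $\widetilde U$ is linear. So $U(y)=-a\ip{y}{\nu}$ in $H$ for some $a\ge0$.

Along the subsequence, $\mathcal S(x_0+sy)$ converges boundedly in $H$ to $a^p(p\,\nu\otimes\nu-I)$. Use the field $X((x-x_0)/s)$ in \eqref{N}, divide by $s^{n-1}$, and pass to the limit. With the divergence theorem in $H$, this gives
\[
(p-1)a^p\int_{\partial H}\ip{\nu}{X}\,d\Hn=\int_{\partial H}\ip{N(x_0)}{X}\,d\Hn .
\]
Hence $N(x_0)=(p-1)a^p\nu$. In particular, $a$ does not depend on the subsequence, and the whole family $u_s$ converges in $C^1_{\rm loc}(H)$. This means that $\nabla u$ has the nontangential limit $-a\nu$ at $x_0$, and \eqref{N} becomes \eqref{trace}.
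\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:variation}]
The first assertions are contained in Lemmas~\ref{lem:lipschitz} and~\ref{lem:trace}. To prove \eqref{variation}, we compare $K_t=[h_Ke^{tf}]$ with smooth deformations of $K$.

For $x\in\partial K$, let $\bar f(x)$ be the maximum of $f$ over the outer unit normals of $K$ at $x$. The function $\bar f$ is bounded and upper semicontinuous, and $\bar f=f\circ\nu_K$ almost everywhere. Choose $\phi\in C_c^\infty(\R^n)$ with $\phi>\bar f$ on $\partial K$, and let $\Psi_t(x)=(1+t\phi(x))x$. We claim that, for all sufficiently small $t\ne0$,
\begin{equation}\label{claim}
\frac1t\log\|\Psi_t(x)\|_{K_t}>0\qquad\text{for every }x\in\partial K .
\end{equation}

Suppose not, and let \eqref{claim} fail at $(t_j,x_j)$, where $t_j\to0$ and $x_j\to x\in\partial K$. We have
\[
\|x_j\|_{K_{t_j}}=\max_{v\in\Sph}\frac{\ip{x_j}{v}}{h_K(v)}\,e^{-t_jf(v)}.
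\]
Let $v_j$ attain this maximum, and let $v_j'$ be an outer unit normal of $K$ at $x_j$. Then
\[
-t_jf(v_j')\le\log\|x_j\|_{K_{t_j}}\le-t_jf(v_j).
\]
In particular, $\ip{x_j}{v_j}/h_K(v_j)\to1$. Hence all limit points of $(v_j)$ and $(v_j')$ are outer normals at $x$. For either sign of $t_j$,
\[
\frac1{t_j}\log\|x_j\|_{K_{t_j}}\ge-\max\{f(v_j),f(v_j')\}.
\]
The lower limit of $t_j^{-1}\log\|\Psi_{t_j}(x_j)\|_{K_{t_j}}$ is therefore at least $\phi(x)-\bar f(x)>0$. This contradiction proves the claim.

For small $t>0$, \eqref{claim} says that $K_t$ does not meet the boundary of $\Psi_t\Omega$. Both $K_t$ and $\Psi_t\Omega$ contain the origin, and $K_t$ is connected, so $K_t\subset\Psi_t\Omega$. For small $t<0$, \eqref{claim} says that this boundary lies in $\inte K_t$, so $\Psi_t\Omega\subset\inte K_t$ by convexity. In both cases,
\[
\frac{\lambda(K_t)-\lambda_0}{t}\ge\frac{\lambda(\Psi_t\Omega)-\lambda_0}{t}.
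\]
Lemmas~\ref{lem:deformation} and~\ref{lem:trace} now give
\[
\liminf_{t\to0}\frac{\lambda(K_t)-\lambda_0}{t}\ge-(p-1)\int_{\partial K}\phi\,\ip{x}{\nu_K}|\nabla u|^p\,d\Hn .
\]
Since $\bar f$ is bounded and upper semicontinuous, it is the pointwise limit on $\partial K$ of a uniformly bounded sequence of admissible functions $\phi$. By dominated convergence,
\[
\liminf_{t\to0}\frac{\lambda(K_t)-\lambda_0}{t}\ge-\int_{\Sph}f\,d\Lambda(K,\cdot).
\]
Replacing $(f,t)$ by $(-f,-t)$ gives the reverse inequality for the upper limit. This proves \eqref{variation}.

Finally, suppose that $\Lambda(K,\cdot)$ is concentrated on $e^\perp$ for some $e\in\Sph$. Then $|\nabla u|^p\ip{e}{\nu_K}=0$ almost everywhere on $\partial K$. Apply \eqref{trace} to a field that equals $\ip{x}{e}e$ on $K$. Since $\int_\Omega u^r\,dx=1$ and $\int_\Omega|\nabla u|^p\,dx=\lambda_0$, we obtain
\[
p\int_\Omega|\nabla u|^{p-2}(\partial_eu)^2\,dx+\theta\lambda_0=0 .
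\]
Thus $\partial_eu=0$, which is impossible for a nonzero Lipschitz function with compact support.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} M. Belloni and B. Kawohl, \textit{A direct uniqueness proof for equations involving the $p$-Laplace operator}, Manuscripta Math. 109 (2002).

\bibitem{BH} K. J. B\"or\"oczky and M. Henk, \textit{Cone-volume measure of general centered convex bodies}, Adv. Math. 286 (2016).

\bibitem{BHP} K. J. B\"or\"oczky, M. Henk, and H. Pollehn, \textit{Subspace concentration of dual curvature measures of symmetric convex bodies}, J. Differential Geom. 109 (2018).

\bibitem{BLYZ} K. J. B\"or\"oczky, E. Lutwak, D. Yang, and G. Zhang, \textit{The logarithmic Minkowski problem}, J. Amer. Math. Soc. 26 (2013).

\bibitem{BLYZZ} K. J. B\"or\"oczky, E. Lutwak, D. Yang, G. Zhang, and Y. Zhao, \textit{The dual Minkowski problem for symmetric convex bodies}, Adv. Math. 356 (2019).

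\bibitem{BPZ} L. Brasco, F. Prinari, and A. C. Zagati, \textit{A comparison principle for the Lane--Emden equation and applications to geometric estimates}, Nonlinear Anal. 220 (2022).

\bibitem{CCS} A. Colesanti, P. Cuoghi, and P. Salani, \textit{Brunn--Minkowski inequalities for two functionals involving the $p$-Laplace operator}, Appl. Anal. 85 (2006).

\bibitem{CF} A. Colesanti and M. Fimiani, \textit{The Minkowski problem for torsional rigidity}, Indiana Univ. Math. J. 59 (2010).

\bibitem{CrF} G. Crasta and I. Fragal\`a, \textit{Variational worn stones}, Arch. Ration. Mech. Anal. (2024).

\bibitem{DS} J. I. D\'iaz and J. E. Sa\'a, \textit{Existence et unicit\'e de solutions positives pour certaines \'equations elliptiques quasilin\'eaires}, C. R. Acad. Sci. Paris S\'er. I Math. 305 (1987).

\bibitem{DiB} E. DiBenedetto, \textit{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983).

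\bibitem{HL} M. Henk and E. Linke, \textit{Cone-volume measures of polytopes}, Adv. Math. 253 (2014).

\bibitem{Hu} J. Hu, \textit{The torsion log-Minkowski problem}, J. Geom. Anal. 34 (2024).

\bibitem{HLYZ} Y. Huang, E. Lutwak, D. Yang, and G. Zhang, \textit{Geometric measures in the dual Brunn--Minkowski theory and their associated Minkowski problems}, Acta Math. 216 (2016).

\bibitem{HSX} Y. Huang, C. Song, and L. Xu, \textit{Hadamard variational formulas for $p$-torsion and $p$-eigenvalue with applications}, Geom. Dedicata 197 (2018).

\bibitem{IO} T. Idogawa and M. \^Otani, \textit{The first eigenvalues of some abstract elliptic operators}, Funkcial. Ekvac. 38 (1995).

\bibitem{Jerison} D. Jerison, \textit{The direct method in the calculus of variations for convex bodies}, Adv. Math. 122 (1996).

\bibitem{LU} D. Langharst and J. Ulivelli, \textit{The (self-similar, variational) rolling stones}, Int. Math. Res. Not. (2024).

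\bibitem{LLS} Y. Liu, X. Lu, and Q. Sun, \textit{A unified approach to logarithmic Brunn--Minkowski inequalities and logarithmic Minkowski problems for geometric functionals}, arXiv:2611.33043.

\bibitem{OpenAI} OpenAI, \textit{The logarithmic Brunn--Minkowski conjecture}, preprint, September 2026.

\bibitem{Schneider} R. Schneider, \textit{Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.

\bibitem{Shan} J. Shan, \textit{The dual Minkowski problem under group actions}, arXiv:2605.15891.

\bibitem{Tol} P. Tolksdorf, \textit{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984).

\bibitem{Zhao} Y. Zhao, \textit{Existence of solutions to the even dual Minkowski problem}, J. Differential Geom. 110 (2018).

\end{thebibliography}

\end{document}
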